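# Minimax rates for smooth functionals and their derivatives in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate of nonparametric regression on a Hilbert space for every order $s>0$ of Fréchet smoothness. If the covariance eigenvalues decay like $j^{-a}$, the integrated squared risk for a scalar response has order $(\log n)^{-as-\min(s,1)}$. The lower bound holds for every log-concave design. One estimator, which knows neither $s$ nor the design, attains it for every uniformly log-concave design, and for every log-concave design when $a>2$. We also treat Hilbert-valued responses. For Gaussian designs we find the minimax rates for derivatives, both at a point and in mean square. The main tool is a dimension-free Jackson–Bernstein inequality for log-concave measures.

## 1. Introduction

### 1.1 Setting

Let $H$ and $\mathcal Y$ be real separable Hilbert spaces, with $\dim H=\infty$ and $\dim\mathcal Y=p\le\infty$. We observe $n$ independent copies of $(X,Y)$, where
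$$Y=g(X)+\varepsilon,\qquad E(\varepsilon\mid X)=0,\qquad E(|\varepsilon|^2\mid X)\le\sigma^2,$$
and $\sigma>0$. The predictor has a centred law $\mu$ on $H$. Its covariance $\Sigma$ has an orthonormal eigenbasis $(\psi_j)$, with nonincreasing eigenvalues satisfying
$$C_0^{-1}j^{-a}\le\theta_j\le C_0j^{-a},\qquad a>1. \tag{1}$$

Write $s=m+\beta$, where $m\ge0$ is an integer and $0<\beta\le1$. The Hölder ball $\mathcal C^s$ consists of the $m$ times Fréchet differentiable maps with
$$\|D^kg(x)\|_{\rm op}\le1\quad(0\le k\le m),\qquad \|D^mg(x)-D^mg(y)\|_{\rm op}\le|x-y|^\beta .$$
Worst-case risks are taken over $g\in\mathcal C^s$ and over the error laws above. Throughout, $\ell=\log n$.

The law $\mu$ is *log-concave* if all its finite-dimensional linear images are log-concave. It is *uniformly log-concave* if there is $c_0>0$ such that every such image with invertible covariance $S$ has a density $e^{-V}$ for which $V(z)-\frac{c_0}2\langle S^{-1}z,z\rangle$ is convex. Convex functions may take the value $+\infty$. Gaussian laws qualify with $c_0=1$. Neither condition requires independent principal components.

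### 1.2 Previous results

In finite dimensions, Stone [15] found the optimal rates for all smoothness orders and all derivatives. In infinite dimensions only parts of such a theory exist.

*Estimation at a point.* Hall, Müller and Yao [5] found the optimal rate for $g(x)$ when $s\le1$, in terms of small-ball probabilities; see also [3, 12]. They proved consistency, without a rate, for an estimator of directional derivatives. They left open the explicit construction of a norm-consistent estimator of the derivative. Jirak, Kneip, Meister and Pahl [7] gave upper bounds for local polynomial estimators of $g(x)$. At finite smoothness these contain extra powers of a truncation dimension.

*Integrated risk.* Meister [13] obtained optimal rates for worst-case designs under entropy conditions. Kovachki, Lanthaler and Mhaskar [9] proved polylogarithmic lower bounds for sampling $C^k$ functionals. For product designs satisfying (1), Adcock, Maier and Parhi [1] placed the error for Lipschitz and Hölder classes between $e^{-C\sqrt\ell}$ and $(\ell/\log\ell)^{-(a-1)/2}$.

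The best result I know is due to Liu [11]. For $s=1$ and a *known product* design, such as Gaussian or uniform coordinates in a known basis, the minimax squared risk has order $\ell^{-a-1}\min(p,\ell)$. That paper leaves open correlated non-Gaussian inputs and adaptively chosen inputs.

### 1.3 New results

Define
$$\delta_n(s,p)=\ell^{-as}\left(\frac{\min(p,\ell)}{\ell}\right)^{\min(s,1)}.$$
Statements about rates hold for all large $n$. Constants may depend on fixed parameters such as $s,a,C_0,c_0,\sigma$, but never on $n$ or $p$.

**Theorem 1 (regression).** *Let $\mu$ be log-concave and satisfy (1), and let $s>0$.*

*(a) Every estimator has worst-case risk $E\|\hat g-g\|_{L^2(\mu)}^2\ge c\,\delta_n(s,p)$. This holds with Gaussian errors, even if $\mu$ is known and the inputs are chosen sequentially using earlier responses.*

*(b) The estimator of Section 3.1, which depends only on the data, has worst-case risk at most $C\delta_n(s,p)$ in each of these cases:*

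- *(i) $\mu$ is uniformly log-concave;*
- *(ii) $a>2$;*
- *(iii) $s\le1$ and $p\le\ell$.*

Derivatives cannot be estimated uniformly over all directions. Indeed, $\sin\langle\cdot,\psi_j\rangle$ becomes indistinguishable from $0$ as $j\to\infty$. We therefore measure errors on
$$H_n=\operatorname{span}\{\psi_j:j\le\exp(\ell^{1/3})\},$$
and write $P_n$ for the projection onto $H_n$. Put $\partial_j^kg=D^kg[\psi_j,\dots,\psi_j]$ and
$$\mathcal X_B=\Big\{x:\sum_{j\le N}\langle x,\psi_j\rangle^2/\theta_j\le BN\text{ for all }N\Big\}.$$
For Gaussian $\mu$, almost every $x$ lies in some $\mathcal X_B$.

**Theorem 2 (derivatives).** *Let $\mu$ be Gaussian and satisfy (1). Let $p=1$, and let $k$ be an integer with $0\le k<s$. The minimax squared risks have the following orders.*

| | Target | Norm of the error | Order |
|---|---|---|---|
| (a) | $D^kg(x)$, for $x\in\mathcal X_B$ | operator norm on $H_n$ | $\ell^{-(a-1)(s-k)}$ |
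| (b) | $\partial_j^kg$, for a fixed, given direction $\psi_j$ | $L^2(\mu)$ | $\ell^{-a(s-k)-\min(s-k,1)}$ |
| (c) | $\nabla g$, for $s>1$ | $L^2(\mu;H)$, after applying $P_n$ | $\ell^{-a(s-1)}$ |

*The upper bounds do not require knowledge of $\Sigma$. For each fixed $g\in\mathcal C^s$ with $s>1$, the estimator in (a) of $\nabla g(x)$ is also consistent in the full norm of $H$.*

The last assertion supplies, for these designs and classes, the explicit estimator asked for in [5].

For example, take Brownian motion ($a=2$) and $s=2$. The squared risk for $g$ is $\ell^{-2}$ at a point and $\ell^{-5}$ in $L^2(\mu)$. For the gradient it is $\ell^{-1}$ at a point, $\ell^{-2}$ for the whole field, and $\ell^{-3}$ for one component of the field.

Without independence there is no tensor-product basis to expand in. The next inequality replaces it. We use the Hilbert–Schmidt norm
$$|D^lf|^2=\sum_{|\alpha|=l}\frac{l!}{\alpha!}|\partial^\alpha f|^2 .$$

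**Theorem 3 (Jackson–Bernstein inequality).** *Let $\nu$ be a probability measure on $\mathbb R^J$ with density $e^{-V}$, where $V-\frac12\sum_j\kappa_jz_j^2$ is convex and $\kappa_j\ge0$. Put $\Lambda=\{\alpha\in\mathbb N_0^J:\kappa\cdot\alpha<1\}$. Let $k\ge1$, and assume $k\max_j\kappa_j\le\frac12$ if $k\ge2$.*

*For every real $f$ with bounded continuous derivatives of orders $0,\dots,k$, there is an entire function $h(z)=\sum_{\alpha\in\Lambda}h_\alpha z^\alpha$ such that*
$$\sum_{l<k}\int|D^l(f-h)|^2d\nu+\sum_{l\ge k}\int|D^lh|^2d\nu\le C_k\int|D^kf|^2d\nu ,$$
*where $C_1=1$ and $C_k=4^k$ for $k\ge2$.*

In particular, if $V-|z|^2/2$ is convex, rescaling gives
$$\inf_{\deg h\le N}\int(f-h)^2d\nu\le\frac1{N+1}\int|\nabla f|^2d\nu,$$
which has the optimal Gaussian constant. Bizeul and Klartag studied such approximation in [2]. According to [10, Appendix A], they have announced Gaussian-rate polynomial approximation for strongly log-concave measures. I have not seen their proof and claim no priority for that consequence. Theorem 1 needs the further features of Theorem 3: unequal $\kappa_j$, higher orders $k$, and the case $\kappa=0$.

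*Scope.* All rates concern the polynomial spectra (1). I do not prove a matching upper bound for log-concave designs outside cases (i)–(iii), and the derivative upper bounds are proved only for Gaussian designs.

Besides standard tools, we use two published results about an isotropic log-concave vector $\xi$ in $\mathbb R^N$. Both constants are absolute.

- Paouris's inequality [14]: $P(|\xi|>C\sqrt N)\le e^{-\sqrt N}$.
- The slicing theorem of Klartag and Lehec [8]: the density of $\xi$ is at most $C^N$.

## 2. Proof of Theorem 3

We apply Hörmander's $L^2$ method [6] to the system of equations satisfied by the full sequence of derivatives of $h$.

**Lemma 4.** *Let $\nu$ be as in Theorem 3. Let $A_1,\dots,A_J$ be commuting bounded operators on a separable Hilbert space $\mathcal K$. Suppose that the form*
$$Q(\omega)=\sum_i\kappa_i|\omega_i|^2+\Big|\sum_iA_i^*\omega_i\Big|^2-\sum_{i,j}\langle A_j\omega_i,A_i\omega_j\rangle$$
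*is nonnegative on $\mathcal K^J$. Put $T_i=\partial_i-A_i$. Let $F:\mathbb R^J\to\mathcal K$ be bounded with bounded continuous derivative. Suppose that a bounded continuous function $e\ge0$ satisfies*
$$\Big(\sum_i\langle T_iF(z),\omega_i\rangle\Big)^2\le e(z)Q(\omega)\quad\text{for all }z,\omega.$$
*Then some $v\in\mathcal K$ satisfies $\int|F(z)-\exp(z\cdot A)v|^2d\nu\le\int e\,d\nu$.*

*Proof.* First let $V$ be finite and smooth. On $L^2(\nu)$ define
$$Tu=(T_iu)_i,\qquad S\omega=(T_i\omega_j-T_j\omega_i)_{i<j},$$
with maximal domains. The $T_i$ commute, so $ST=0$. The formal adjoints $T_i^*=-\partial_i+\partial_iV-A_i^*$ satisfy $[T_j,T_i^*]=\partial_{ij}V+[A_j,A_i^*]$. For smooth compactly supported $\omega$, integration by parts therefore gives
$$\|T^*\omega\|^2+\|S\omega\|^2=\sum_{i,j}\|T_i\omega_j\|^2+\sum_{i,j}\langle[T_j,T_i^*]\omega_i,\omega_j\rangle\ge\int Q(\omega)\,d\nu. \tag{2}$$

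The inequality extends to $\operatorname{Dom}T^*\cap\operatorname{Dom}S$. To see this, first multiply by a cutoff $\chi(z/R)$, whose commutators with $T^*$ and $S$ have norm $O(1/R)$. Then mollify. This converges in graph norm, since the first-order coefficients are constant and the other coefficients are locally bounded.

Let $u$ be the projection of $F$ onto $(\ker T)^\perp=\overline{\operatorname{ran}T^*}$. Since $T^*$ vanishes on $(\ker S)^\perp$, we can write $u=\lim T^*\omega^{(N)}$ with $S\omega^{(N)}=0$. By Cauchy–Schwarz and (2),
$$\|u\|^2=\lim\langle TF,\omega^{(N)}\rangle\le\Big(\int e\,d\nu\Big)^{1/2}\|u\|.$$
Also $T(F-u)=0$, so $\exp(-z\cdot A)(F-u)$ is a constant $v$.

For general $V$, let $\nu_t$ be the law of $\big((z_j+\sqrt t\,G_j)/\sqrt{1+t\kappa_j}\big)_j$, where $z\sim\nu$ and $G$ is an independent standard Gaussian vector. This law has a smooth positive density. Completing the square and applying Prékopa's theorem shows that it satisfies the same convexity hypothesis.

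The corresponding vectors $v_t$ stay bounded as $t\to0$, because the $\nu_t$ are tight and $|\exp(z\cdot A)v|\ge e^{-\|z\cdot A\|}|v|$. Let $v$ be a weak subsequential limit. For a smooth compactly supported $0\le\chi\le1$, the functions $\chi|F-\exp(z\cdot A)v_t|^2$ are uniformly bounded and uniformly Lipschitz. Hence their integrals against $\nu_t-\nu$ tend to zero. Weak lower semicontinuity gives $\int\chi|F-\exp(z\cdot A)v|^2d\nu\le\int e\,d\nu$. Let $\chi\uparrow1$. ∎

**The weights.** Put $\tau_j(t)=(e^{\kappa_jt}-1)/\kappa_j$, interpreted as $t$ if $\kappa_j=0$. For $\alpha\in\Lambda$ define
$$c_\alpha=\frac1{\alpha!}\int_0^\infty e^{-t}\tau(t)^\alpha dt.$$
A weight whose index has a negative entry is zero. We have $c_0=1$. Since $\tau_j'=1+\kappa_j\tau_j$, integration by parts gives
$$(1-\kappa\cdot\gamma)c_\gamma=\sum_ic_{\gamma-e_i}\qquad(0\ne\gamma\in\Lambda). \tag{3}$$
Thus $c_\alpha$ is nondecreasing in each coordinate of $\alpha$, and by induction
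$$\frac{|\alpha|!}{\alpha!}\le c_\alpha\le\frac{|\alpha|!}{\alpha!}(1-\kappa\cdot\alpha)^{-|\alpha|}. \tag{4}$$

Consider the probability density proportional to $e^{-t}\tau(t)^\gamma$. Under it, $c_{\gamma-e_i}/c_\gamma=\gamma_iE\tau_i^{-1}$, and $c_{\gamma-e_i-e_j}/c_\gamma=\gamma_i\gamma_jE(\tau_i\tau_j)^{-1}$ for $i\neq j$. Two decreasing functions of $t$ are nonnegatively correlated, so
$$c_\gamma\, c_{\gamma-e_i-e_j}\ge c_{\gamma-e_i}\,c_{\gamma-e_j}\qquad(\gamma\in\Lambda,\ i\ne j). \tag{5}$$

Set $q_l=2^{\min(l,k-1)}$ and $b_\alpha=q_{|\alpha|}c_\alpha$. Let $\mathcal K$ be the space of sequences on $\Lambda$ with $|u|^2=\sum b_\alpha u_\alpha^2<\infty$. Define $(A_iu)_\alpha=u_{\alpha+e_i}$, where $u=0$ outside $\Lambda$. These operators are commuting contractions.

**Positivity of $Q$.** For a nonzero multi-index $\gamma$, put $I=\{i:\gamma-e_i\in\Lambda\}$ and $v_i=(\omega_i)_{\gamma-e_i}$. Then $Q=\sum_{\gamma\ne0}Q^b_\gamma$, where
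$$Q_\gamma^b=\sum_{i\in I}\kappa_ib_{\gamma-e_i}v_i^2+\frac{(\sum_{i\in I}b_{\gamma-e_i}v_i)^2}{b_\gamma}-\sum_{i,j\in I}b_{\gamma-e_i-e_j}v_iv_j.$$
The middle term is omitted if $\gamma\notin\Lambda$. Let $Q^c_\gamma$ be the same expression with $c$ in place of $b$, and let $M_\gamma$ be its middle term.

For $\gamma=e_i$ we have $Q_\gamma^b\ge0$ and $Q^c_\gamma=\max(1,\kappa_i)v_i^2$.

For $|\gamma|\ge2$, use $-2v_iv_j=(v_i-v_j)^2-v_i^2-v_j^2$ and apply (3) at each $\gamma-e_i$. This gives
$$Q_\gamma^c\ge\frac12\sum_{i,j\in I}c_{\gamma-e_i-e_j}(v_i-v_j)^2-(1-\kappa\cdot\gamma)\sum_{i\in I}c_{\gamma-e_i}v_i^2+M_\gamma.$$
If $\gamma\notin\Lambda$, all three contributions are nonnegative. If $\gamma\in\Lambda$, then by (3) the right side equals
$$\frac12\sum_{i,j\in I}\Big(c_{\gamma-e_i-e_j}-\frac{c_{\gamma-e_i}c_{\gamma-e_j}}{c_\gamma}\Big)(v_i-v_j)^2,$$
which is nonnegative by (5).

Finally, for $l=|\gamma|\ge2$,
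$$Q_\gamma^b\ge q_{l-2}Q_\gamma^c+\big(q_{l-1}^2/q_l-q_{l-2}\big)M_\gamma .$$
The bracket equals $2^{k-2}$ when $l=k$ and vanishes otherwise. We conclude that
$$Q\ge\sum_i(\omega_i)_0^2\quad(k=1),\qquad Q\ge2^{k-2}\sum_{|\gamma|=k}M_\gamma\quad(k\ge2). \tag{6}$$

**Conclusion.** Put $F_\alpha=\partial^\alpha f$ for $|\alpha|<k$, and $F_\alpha=0$ otherwise. Then $(T_iF)_\alpha$ vanishes unless $|\alpha|=k-1$, and
$$\sum_i\langle T_iF,\omega_i\rangle=2^{k-1}\sum_{|\gamma|=k}\partial^\gamma f\sum_{i\in I}c_{\gamma-e_i}v_i .$$
By (4), (6) and Cauchy–Schwarz, Lemma 4 applies with $e=C_k|D^kf|^2$.

Let $v$ be the vector it provides, and put $h(z)=\sum_{\alpha\in\Lambda}v_\alpha z^\alpha/\alpha!$. The components of $\exp(z\cdot A)v$ are the derivatives $\partial^\alpha h(z)$. Since $b_\alpha\ge|\alpha|!/\alpha!$, the theorem follows. ∎

## 3. Proof of Theorem 1(b)

### 3.1 The estimator

Let $d=\lfloor c_*\ell\rfloor$, where $c_*$ is a small absolute constant, and let $J=\lceil e^{\sqrt d}\rceil$. Define
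$$w_j=\begin{cases}e^{-\sqrt{d/j}},&j\le d,\\ 1+2\log(j/d),&d<j\le J,\end{cases}\qquad \mathcal A=\{\alpha\in\mathbb N_0^J:w\cdot\alpha\le d\}.$$
Let $\mathcal P$ be the span of the monomials $u^\alpha$ with $\alpha\in\mathcal A$. Liu [11] uses a similar index set, with weights that depend on $a$. The usual generating-function bound gives
$$|\mathcal A|\le e^d\prod_j(1-e^{-w_j})^{-1}\le e^{5d}.$$
Indeed, the first $d$ factors contribute at most $\sum_{j\le d}\log(2/w_j)\le3d$ to the logarithm. The others contribute at most $2\sum_{j>d}e^{-w_j}\le d$.

From the first half of the sample, compute the empirical second-moment operator $\hat\Sigma$ and its eigenpairs $(\hat\theta_j,\hat\psi_j)$. If $\hat\theta_J=0$, output zero. Otherwise define
$$\Psi u=\sum_{j\le J}u_j\hat\psi_j,\qquad\hat P=\Psi\Psi^*,\qquad U=\Psi^*X,\qquad\xi_j=u_j/\hat\theta_j^{1/2}.$$
For a sufficiently large absolute constant $C_*$, let
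$$\mathcal R=\Big\{u:\sum_{j\le N}\xi_j^2\le C_*N\text{ for }d\le N\le J\Big\}.$$
Divide $\mathcal R$ into cells, using a grid of mesh $w_j$ in $\xi_j$ for each $j\le d$. In $\mathbb R^d$ the grid boxes have diameter at most $\sqrt d$ and volume at least $e^{-2d}$. By comparing volumes, there are at most $C^d$ cells, with $C$ absolute.

Let $\mathcal V$ be the space of functions that vanish outside $\mathcal R$ and agree with an element of $\mathcal P$ on each cell. Choose $c_*$ so that $\dim\mathcal V\le\sqrt n$.

We apply the Forster–Warmuth version of least squares [4] to the second half of the sample, written $(U_i,Y_i)_{1\le i\le n_2}$. For a query $x$, put $U_0=\Psi^*x$. Let $\mathsf H$ be the orthogonal projection of $\mathbb R^{n_2+1}$ onto $\{(v(U_i))_{i\ge0}:v\in\mathcal V\}$, and put
$$\tilde g(x)=(1-\mathsf H_{00})\sum_{i\ge1}\mathsf H_{0i}Y_i.$$
The estimator $\hat g(x)$ is the projection of $\tilde g(x)$ onto the unit ball of $\mathcal Y$.

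Conditionally on the first half,
$$E\|\hat g-g\|^2_{L^2(\mu)}\le\inf_{v\in\mathcal V\otimes\mathcal Y}E|g(X)-v(U)|^2+\frac{2(1+\sigma^2)\dim\mathcal V}{n_2+1}. \tag{7}$$
We recall the proof. Adjoin an independent pair $(X_0,Y_0)$. Put $t=1-\mathsf H_{00}$, and let $\hat\varepsilon_0=Y_0-\sum_{i\ge0}\mathsf H_{0i}Y_i$ be the least-squares residual. By Cauchy–Schwarz,
$$|Y_0-\tilde g(X_0)|^2=|(1-t^2)Y_0+t\hat\varepsilon_0|^2\le2\mathsf H_{00}|Y_0|^2+|\hat\varepsilon_0|^2.$$
Exchangeability gives $E\mathsf H_{00}\le\dim\mathcal V/(n_2+1)$, and $E|\hat\varepsilon_0|^2\le E|Y-v(U)|^2$ for every $v$. Subtracting $E|\varepsilon|^2$ proves (7).

### 3.2 The empirical basis

Call a quantity *negligible* if it is $O(\ell^{-M})$ for every $M$.

One-dimensional log-concave moment comparison gives $E|X|^4\le C$, so $E\|\hat\Sigma-\Sigma\|_{\rm HS}^2\le C/n$. Thus $\|\hat\Sigma-\Sigma\|_{\rm op}\le n^{-1/3}$ outside an event of negligible probability. The loss is bounded, so we may fix a first half satisfying this inequality.

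Since $J=n^{o(1)}$, Weyl's inequality gives
$$\tfrac12\theta_j\le\hat\theta_j\le2\theta_j\quad(j\le J),\qquad\|\operatorname{Cov}(\xi)-I\|_{\rm HS}\le n^{-1/3+o(1)}. \tag{8}$$
Moreover,
$$\sum_j\theta_j|\psi_j-\hat P\psi_j|^2=E|X-\hat PX|^2=\operatorname{tr}\Sigma-\operatorname{tr}\hat P\Sigma\le CJ^{1-a}+2Jn^{-1/3}. \tag{9}$$
Hence both $E|X-\hat PX|^2$ and $\|(I-\hat P)P_n\|_{\rm op}$ are negligible.

Paouris's inequality and (8) give $P(U\notin\mathcal R)\le\sum_{N\ge d}e^{-\sqrt N}$, which is also negligible.

The function $f=g\circ\Psi$ belongs to $\mathcal C^s$ on $\mathbb R^J$, and $E|g(X)-f(U)|^2$ is negligible. By (7), Theorem 1(b) now follows from the next proposition.

### 3.3 Approximation

**Proposition 5.** *Let $f:\mathbb R^J\to\mathcal Y$ belong to $\mathcal C^s$. In case (i),*
$$\inf_{v\in\mathcal P\otimes\mathcal Y}E|f(U)-v(U)|^2\le C\delta_n(s,p).$$
*The same holds if $U$ is replaced by a vector with law $N(0,\operatorname{diag}\hat\theta_j)$. In cases (ii) and (iii),*
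$$\inf_{v\in\mathcal V\otimes\mathcal Y}E\big[|f(U)-v(U)|^2\mathbf 1_{\mathcal R}(U)\big]\le C\delta_n(s,p).$$

*Proof.* Choose $b\in(1,a)$ in case (i), $b\in(1,a-1)$ in case (ii), and $b=0$ in case (iii). For a large constant $K$, put
$$\rho_j^2=Kd^{-a-1}\min\{1,(j/d)^{-b}\},\qquad R=\operatorname{diag}(\rho_j),$$
$$r^2=\sum_j\rho_j^2,\qquad\bar\rho^2=\min(p\rho_1^2,r^2),\qquad\epsilon=r^s(\bar\rho/r)^{\min(s,1)}.$$
In cases (i) and (ii) we have $r^2\asymp d^{-a}$. In case (iii) we have $\epsilon^2\le(p\rho_1^2)^s$. So $\epsilon^2\le C\delta_n(s,p)$ in all cases.

Let $\varphi(z)=f(Rz)$, and let $\nu$ be the law of $R^{-1}U$.

*Step 1: smoothing.* We claim that $\varphi=\varphi_0+\varphi_1$, where everywhere
$$|D^m\varphi_0|\le3\epsilon,\qquad|D^{m+1}\varphi_1|\le\epsilon. \tag{10}$$

A linear map $L:\mathbb R^J\to\mathcal Y$ has rank at most $p$, so $\|LR\|_{\rm HS}\le\bar\rho\|L\|_{\rm op}$. Summing over the remaining arguments, an $l$-linear map $L$ satisfies
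$$\|L\circ R^{\otimes l}\|_{\rm HS}\le\bar\rho\,r^{l-1}\|L\|_{\rm op}.$$

Suppose $m\ge1$. Let $G$ be standard Gaussian, and put $\varphi_1(z)=E\varphi(z+G)$ and $\Delta=D^m\varphi(z+G)-D^m\varphi(z)$. Then
$$E|\Delta|^2\le\bar\rho^2r^{2m-2}E|RG|^{2\beta}\le\epsilon^2.$$
We have $D^m\varphi_0=-E\Delta$ and $\partial_jD^m\varphi_1=E(G_j\Delta)$. Bessel's inequality gives (10).

Suppose $m=0$. On a maximal $\bar\rho$-separated set, $f$ is $\bar\rho^{s-1}$-Lipschitz. Extend this restriction by Kirszbraun's theorem and mollify slightly. This gives a smooth $\bar\rho^{s-1}$-Lipschitz map $f_1$ with $|f-f_1|\le3\bar\rho^s$. Take $\varphi_1=f_1\circ R$.

Below we apply Theorem 3 to each output coordinate of $\varphi_1$ with $k=m+1$. If $m\ge1$, we also apply it to each coordinate of $\varphi_0$ with $k=m$. We then add the approximants and sum the squared errors over output coordinates.

*Step 2: case (i).* By (8), $\operatorname{Cov}(U)\preceq C\operatorname{diag}(j^{-a})$. So $\nu$ satisfies the convexity hypothesis of Theorem 3 whenever
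$$\kappa_j\le c\rho_j^2j^a=\frac{cK}d\min\{(j/d)^a,(j/d)^{a-b}\}.$$
For large $K$ this permits $\kappa_j=w_j/d$. Then $\Lambda\subset\mathcal A$ and $\max_j\kappa_j=O(d^{-1/2})$. Theorem 3 and (10) give the assertion. The same argument applies to $N(0,\operatorname{diag}\hat\theta_j)$.

*Step 3: cases (ii) and (iii).* Use Theorem 3 with $\kappa=0$. For each output coordinate we obtain an entire approximant $h$. Put $M=\sum_{l>m}|D^lh|^2$. The squared approximation errors and the integrals $\int M\,d\nu$ both sum over output coordinates to at most $C\epsilon^2$. It therefore suffices to approximate each $h$ on the cells with total squared error at most $\int M\,d\nu$.

View the cells in the $z$ coordinates. In each cell of positive measure, choose a point $z_0$ at which $M$ is at most its average over the cell. Put $y=z-z_0$ and
$$h_{\mathcal A}(z)=\sum_{\alpha\in\mathcal A}\partial^\alpha h(z_0)\,y^\alpha/\alpha!.$$
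This polynomial belongs to $\mathcal P$, because $\mathcal A$ is downward closed.

Choose $\eta>0$ with $2\eta+b-a<-1$. For large $n$, the set $\mathcal A$ contains every $\alpha$ with $|\alpha|\le m$. Writing $t=\sum_je^{\eta w_j}y_j^2$, Cauchy–Schwarz gives
$$|h(z)-h_{\mathcal A}(z)|^2\le M(z_0)\sum_{\alpha\notin\mathcal A}\frac{y^{2\alpha}}{\alpha!\,|\alpha|!}\le M(z_0)e^{-\eta d}\sum_{l\ge0}\frac{t^l}{l!^2}\le M(z_0)e^{-\eta d+2\sqrt t}.$$

Let $z$ lie in the same cell as $z_0$, and let $\Delta\xi$ be the difference of their $\xi$ coordinates. Then
$$t\le\frac{Cd}K\Big(\sum_{j\le d}(j/d)^{-a}w_j^2+\sum_{j>d}(j/d)^{2\eta+b-a}(\Delta\xi_j)^2\Big)\le\frac{Cd^2}K.$$
Here each term of the first sum is bounded. For the second sum, use dyadic blocks and the bound $\sum_{j\le N}(\Delta\xi_j)^2\le4C_*N$.

For large $K$ we have $2\sqrt t\le\eta d$, so $|h-h_{\mathcal A}|^2\le M(z_0)$ on the cell. Summing over cells finishes the proof. ∎

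## 4. Lower bounds

### 4.1 A random function with uniformly bounded derivatives

Let $1\le q\le d$. Let $Z=(Z_1,\dots,Z_q)$ consist of independent centred Gaussian fields on $\mathbb R^d$ with covariance $e^{-|x-y|^2/2}$. These fields have smooth sample paths.

At a typical point, each derivative of $Z$ has operator norm $O(\sqrt d)$. We need this bound at every point. Earlier lower bounds [2, 11] also start from random functions, but need to control only the Lipschitz constant. To control higher derivatives, we remove the bad points with radial cutoffs at many scales. The counting follows the dyadic-tree arguments of multiscale percolation.

**Lemma 6.** *For each integer $k_0$ there is $C=C(k_0)$ with the following property. For every $L>0$ there is a smooth $\Theta:\mathbb R^d\to[0,1]$, measurable with respect to $Z$, such that*
$$\|D^k(\Theta Z)(x)\|_{\rm op}\le C\sqrt d\qquad(x\in\mathbb R^d,\ 0\le k\le k_0),$$
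*and $P(\Theta\equiv1\text{ near }x)\ge1-e^{-d}$ for each $x$ with $|x|\le L$.*

*Proof.* Consider the Gaussian variables $\langle u,D^kZ(x)[v_1,\dots,v_k]\rangle$, where $k\le k_0$ and $|u|,|v_i|\le1$. Derivatives of $e^{-|x|^2/2}$ of fixed order have operator norm at most $Ce^{-|x|^2/4}$, independently of $d$. Consequently, two such variables located at $x$ and $x'$ have covariance at most $Ce^{-|x-x'|^2/4}$ in absolute value. Also, for each $k$, the variables are $C$-Lipschitz in $L^2$ as functions of $(x,u,v_1,\dots,v_k)$.

Let $M(y)$ be their supremum over $|x-y|\le1$. The Sudakov–Fernique inequality gives $EM(y)\le C_1\sqrt d$.

*Construction.* Let $\mathcal N$ be a maximal $1$-separated subset of the closed ball of radius $L+2$. For a large constant $K$, put
$$S_0=\{y\in\mathcal N:M(y)>K\sqrt d\},\qquad R_i=100^i.$$
Given $S_i$, choose a maximal $R_i$-separated subset $S_i'$ by a fixed rule. Let $S_{i+1}$ consist of the points of $S_i'$ that lie within $10R_i$ of another point of $S_i'$. Put $I_i=S_i'\setminus S_{i+1}$.

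The sets $S_i$ are eventually empty. Therefore each point of $S_0$ lies within $R_0+\dots+R_i<2R_i$ of a point of $I_i$, for some $i$.

Choose smooth radial functions $\chi$ and $\chi_L$ with values in $[0,1]$ and dimension-free derivative bounds, as follows. The function $\chi$ is $0$ on $|x|\le3$ and $1$ on $|x|\ge4$. The function $\chi_L$ is $1$ on $|x|\le L+1$ and $0$ on $|x|\ge L+2$. Define
$$\Theta(x)=\chi_L(x)\prod_i\prod_{y\in I_i}\chi\big((x-y)/R_i\big).$$

The balls $B(y,4R_i)$ with $y\in I_i$ are disjoint. So the inner product at level $i$ has $k$th derivative $O(R_i^{-k})$. Since $\sum_iR_i^{-1}<\infty$, Leibniz's rule gives $\|D^k\Theta\|_{\rm op}\le C$.

Every point of the support of $\Theta$ is within distance $1$ of a point of $\mathcal N$, and that point cannot belong to $S_0$. This proves the derivative bound for $\Theta Z$.

*Probability estimate.* Define deterministic families of subsets of $\mathcal N$. Put $\mathcal T_0(y)=\{\{y\}\}$. Let $\mathcal T_{i+1}(y)$ consist of all unions $T\cup T'$ with
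$$T\in\mathcal T_i(y),\qquad T'\in\mathcal T_i(y'),\qquad y'\in\mathcal N,\quad R_i\le|y-y'|\le10R_i.$$
By induction, if $y\in S_i$, then some $T\in\mathcal T_i(y)$ is contained in $S_0$.

Also by induction, each $T\in\mathcal T_i(y)$ lies in $B(y,R_i/9)$. So two sets joined at level $i$ are at distance at least $R_i/2$, and each $T\in\mathcal T_i(y)$ has $2^i$ points. Seen from any point of $T$, the other points fall into groups of sizes $2^l$, for $0\le l<i$, at distances at least $R_l/2$.

It follows that $\sum_{y\in T}M(y)$ is the supremum of centred Gaussian variables with variances at most
$$C2^i\Big(1+\sum_l2^le^{-(R_l/2-2)_+^2/4}\Big)\le C2^i.$$
Gaussian concentration yields
$$P(T\subset S_0)\le\exp\{-c(K-C_1)^22^id\}.$$

Let $N_i=\max_y|\mathcal T_i(y)|$. Comparing volumes gives $N_{i+1}\le N_i^2(21R_i)^d$, so $N_i\le\exp(C2^id)$.

If $|x|\le L$ and $\Theta$ is not identically $1$ near $x$, then some $S_i$ meets the closed ball of radius $4R_i$ about $x$. This has probability at most
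$$\sum_i(9R_i)^dN_i\exp\{-c(K-C_1)^22^id\},$$
which is at most $e^{-d}$ when $K$ is large. ∎

### 4.2 Proof of Theorem 1(a) and the lower bounds in Theorem 2(b), (c)

In this section put $d=\lceil2\ell\rceil$ and $q=\min(p,d)$, and identify $\mathbb R^q$ with a subspace of $\mathcal Y$. Write $x_i=\langle x,\psi_i\rangle$ and
$$\zeta(x)=K_0\big(x_i/\sqrt{\theta_i}\big)_{d<i\le2d},\qquad r=\sqrt{\theta_{2d}}/K_0,\qquad\lambda=r\sqrt{q/d}.$$
Then $\|\zeta\|_{\rm op}=1/r$ and $r\asymp\ell^{-a/2}$.

By the slicing theorem, $\zeta(X)$ has density at most $(C/K_0)^d$. Choose the absolute constant $K_0$ so that
$$\sup_yEe^{-|y-\zeta(X)|^2/4}\le e^{-d}. \tag{11}$$

Apply Lemma 6 with $k_0=m+1$, and with $L$ so large that $P(|\zeta(X)|>L)\le e^{-d}$. Put $\tilde Z=\Theta Z$.

For Theorem 1 take $j=1$ and $k=0$. For Theorem 2 we have $q=1$, and $j\le d$ when $n$ is large; in part (c) take $j=1$. Define
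$$g^{(1)}(x)=c\,r^sd^{-1/2}\cos(x_j/r)\,\tilde Z(\zeta(x)),$$
$$g^{(2)}(x)=c\,\lambda^sq^{-1/2}\Big(\cos\big(x_j/\lambda+\tilde Z_i(\zeta(x))\big)\Big)_{i\le q}.$$

Lemma 6 gives $\|D^lg^{(1)}\|_{\rm op}\le Cc\,r^{s-l}$ for $l\le m+1$. If $s<1$ or $q=1$, it also gives $\|D^lg^{(2)}\|_{\rm op}\le Cc\,\lambda^{s-l}$ for $l\le m+1$. For small $c$ these bounds imply membership in $\mathcal C^s$: treat distances below and above $r$, respectively $\lambda$, separately.

Let $T$ be the function to be estimated. Whenever $\Theta\equiv1$ near $\zeta(x)$, we have $T(x)=v\,\Phi(W)(x)$, with the following choices.

1. For $T=\partial_j^kg$ with $s-k\ge1$, use $g^{(1)}$. Then
$$v=cr^{s-k}\sqrt{q/d},\qquad W=q^{-1/2}Z\circ\zeta,\qquad\Phi(W)=\cos(x_j/r+k\pi/2)\,W.$$
2. For $T=\partial_j^kg$ with $s-k<1$, use $g^{(2)}$ and the same $W$. Then
$$v=c\lambda^{s-k},\qquad\Phi(W)_i=q^{-1/2}\cos\big(x_j/\lambda+k\pi/2+\sqrt q\,W_i\big).$$
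3. For the components $d+1,\dots,2d$ of $\nabla g$, use $g^{(1)}$. These directions lie in $H_n$. Then
$$v=cr^{s-1},\qquad W=d^{-1/2}(\nabla Z)\circ\zeta,\qquad\Phi(W)_i=(\theta_{2d}/\theta_{d+i})^{1/2}\cos(x_j/r)\,W_i.$$

In each case $v^2$ has the claimed order, and $\Phi$ is $1$-Lipschitz on the vector-valued space $L^2(\mu)$. All norms below are taken in that space.

The exceptional pairs $(x,Z)$ have probability at most $2e^{-d}$. We have $|T|\le1$ and $v\ge d^{-C}$, and $\Phi(W)(x)$ has a bounded fourth moment. Therefore
$$E\|T/v-\Phi(W)\|^2\to0. \tag{12}$$

Next, $E\|\Phi(W)-E\Phi(W)\|^2\ge c_1^2$ for a constant $c_1>0$. In case 2, this holds because $\operatorname{Var}\cos(t+G)$ is bounded below uniformly in $t$ when $G\sim N(0,1)$. In cases 1 and 3, it holds because $E\cos^2(\langle X,\psi_j\rangle/r+t)=\frac12+O(r)$, as a log-concave density has bounded variation.

The covariance kernel of $W$ has operator norm at most $Ce^{-|\zeta(x)-\zeta(y)|^2/4}$. By (11) and Schur's test, the covariance operator of $W$ has norm at most $Ce^{-d}$.

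Fix a function $f$. The variable $\|\Phi(W)-f\|$ is a $1$-Lipschitz function of $W$, with second moment at least $c_1^2$ and variance at most $Ce^{-d}$. Gaussian concentration gives
$$P\big(\|\Phi(W)-f\|\le c_1/2\big)\le\exp(-ce^d). \tag{13}$$

Take errors with law $N(0,\sigma^2I_q/q)$. Let $\mathbb P$ be the joint law of $Z$ and the data. Let $\mathbb P_0$ be the joint law when the data are generated from $g=0$, independently of $Z$. For any sequential choice of inputs, the chain rule gives
$$\operatorname{KL}(\mathbb P\,\|\,\mathbb P_0)\le nq/(2\sigma^2).$$

For an estimator $\hat T$, let $\mathcal E=\{\|\Phi(W)-\hat T/v\|\le c_1/2\}$. By (13), $\mathbb P_0(\mathcal E)\le\exp(-ce^d)$. The data-processing inequality gives
$$\mathbb P(\mathcal E)\le\frac{nq/(2\sigma^2)+\log2}{ce^d}\longrightarrow0,$$
because $e^d\ge n^2$. With (12), this shows that $\|\hat T-T\|\ge c_1v/4$ with probability tending to one. The worst-case risk is at least the average risk under our prior, which proves the bounds. ∎

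### 4.3 The lower bound in Theorem 2(a)

Put $h_n=r\sqrt{2d}\asymp\ell^{-(a-1)/2}$. By (11), $\mu(B(x,h_n))\le e^{-d/2}\le1/n$.

Let $\chi_0$ be a smooth radial function that is supported in the unit ball and equals $1$ near zero. Compare $g_0=0$ with
$$g_1(y)=c\,h_n^{s-k}\,\langle y-x,\psi_1\rangle^k\,\chi_0\big((y-x)/h_n\big).$$
For small $c$ we have $g_1\in\mathcal C^s$, and $\partial_1^kg_1(x)=c\,k!\,h_n^{s-k}$.

With probability at least $(1-1/n)^n\ge1/4$, no input falls in $B(x,h_n)$. The two functions then generate identical data. Hence the worst-case squared risk is at least $c\,h_n^{2(s-k)}$. ∎

## 5. The upper bounds in Theorem 2

We return to the notation of Section 3. Here $c_*$ is taken sufficiently small in terms of the fixed parameters, including $B$. We again fix a first half of the sample with $\|\hat\Sigma-\Sigma\|_{\rm op}\le n^{-1/3}$.

### 5.1 Reduction to a known Gaussian design

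Since $X$ is Gaussian, $X=LU+X'$, where $X'$ is independent of $U$ and $L=\Sigma\Psi(\Psi^*\Sigma\Psi)^{-1}$. We have
$$L-\Psi=(I-\hat P)(\Sigma-\hat\Sigma)\Psi(\Psi^*\Sigma\Psi)^{-1},\qquad E|X'|^2\le E|X-\hat PX|^2.$$
Thus $\|L-\Psi\|_{\rm op}$ and $E|X'|^2$ are negligible.

The regression function $\bar f(u)=E(Y\mid U=u)=Eg(Lu+X')$ belongs to $2\mathcal C^s$. It satisfies
$$\|D^k\bar f(\Psi^*x)-D^kg(x)\circ\Psi^{\otimes k}\|_{\rm op}\le C\|L-\Psi\|_{\rm op}+CE|L\Psi^*x+X'-x|^{\min(1,s-k)}.$$
By (9), the right side is negligible in $L^2(\mu)$. It is also negligible uniformly on $\mathcal X_B$, because $\|(I-\hat P)P_n\|_{\rm op}$ is negligible and dyadic summation gives
$$\sum_{j>N}\langle x,\psi_j\rangle^2\le CN^{1-a}\qquad(x\in\mathcal X_B). \tag{14}$$
Unit vectors in $H_n$ are at negligible distance from the range of $\Psi$. So it suffices to estimate $D^k\bar f$ and compose the result with $\Psi^*$.

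We use only $n'=\lfloor n^{1/4}\rfloor$ observations from the second half. Let $\nu_0=N(0,\operatorname{diag}\hat\theta_j)$. Replace the law of $U$ by $\nu_0$, keeping the conditional law of $Y$ given $U$. By (8) and Pinsker's inequality, this changes the joint law of these observations and one test point by at most $n^{-1/12+o(1)}$ in total variation.

We shrink each final estimate radially into the ball of radius $2$. This at most doubles its error and makes the loss bounded. We may therefore assume that $U\sim\nu_0$, which is a known law.

### 5.2 Integrated risk

Let $\phi_\alpha$ be the orthonormal Hermite polynomials of $\nu_0$. For $|\gamma|=k$, Gaussian integration by parts gives
$$\int\partial^\gamma\bar f\;\phi_\alpha\,d\nu_0=\hat\theta^{-\gamma/2}\Big(\frac{(\alpha+\gamma)!}{\alpha!}\Big)^{1/2}E\big[Y\phi_{\alpha+\gamma}(U)\big].$$
For $\alpha\in\mathcal A$ we have $\alpha_j\le de^{\sqrt d}$, so the prefactor is at most $e^{C\sqrt d}$.

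Replace each expectation by a sample mean. This estimates the componentwise projection of $D^k\bar f$ onto $\mathcal P$. Its total variance is at most $e^{5d+C\sqrt d}/n'$, which is negligible.

Proposition 5 bounds the bias. For a vector $v$ with $|v|\le1$, the scalar function $D^k\bar f[v,\dots,v]$ belongs to $2\mathcal C^{s-k}$. Its squared projection error is therefore at most $C\delta_n(s-k,1)$. Taking $v=\Psi^*\psi_j$ proves (b).

The $\mathbb R^J$-valued function $\nabla\bar f$ belongs to $2\mathcal C^{s-1}$. Its squared projection error is at most $C\delta_n(s-1,J)\le C\ell^{-a(s-1)}$. This proves (c).

### 5.3 Pointwise risk

Let $x\in\mathcal X_B$ and $u=\Psi^*x$. By (14) and the definition of $\mathcal X_B$, we have $\langle(\Sigma+d^{-a})^{-1}x,x\rangle\le Cd$. Since $\hat\Sigma+d^{-a}\succeq\frac12(\Sigma+d^{-a})$, it follows that
$$\sum_{j\le d}u_j^2/\hat\theta_j\le Cd,\qquad\sum_{j>d}u_j^2\le Cd^{1-a}. \tag{15}$$

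Let $W\in\mathbb R^J$ have independent coordinates, with $W_j\sim N(u_j,\hat\theta_d/2)$ for $j\le d$ and $W_j\sim N(0,\hat\theta_j)$ for $j>d$. By (15) and Gaussian moment comparison,
$$E|W-u|^t\le C_t\,d^{-(a-1)t/2}\qquad(t>0).$$
Let $\varrho$ be the density of $W$ with respect to $\nu_0$. The inequality $w^2/2\le(w-u_j)^2+u_j^2$ gives
$$\varrho\le\prod_{j\le d}(2\hat\theta_j/\hat\theta_d)^{1/2}e^{u_j^2/\hat\theta_j}\le e^{Cd}.$$

Form the averaged Taylor expansion
$$T=E\sum_{l=0}^{m-k}\frac1{l!}D^{k+l}\bar f(W)\big[(u-W)^{\otimes l},\,\cdot\,\big].$$
This is a $k$-linear form. By Taylor's theorem,
$$\|T-D^k\bar f(u)\|_{\rm op}\le CE|W-u|^{s-k}\le C\ell^{-(a-1)(s-k)/2}.$$

After Gaussian integration by parts, each of the $J^k$ entries of $T$ takes the form
$$E[\bar f(W)\Pi(W)]=E[Y\varrho(U)\Pi(U)],$$
where $\Pi$ is a known polynomial of degree at most $2m$. There are at most $CJ^m$ terms in each entry, and all coordinate variances are at least $cJ^{-a}$. Hence $E\Pi(W)^2\le J^C$.

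Estimate each entry by its sample mean, and call the result $\hat T$. Then
$$E\|\hat T-T\|_{\rm op}^2\le(1+\sigma^2)J^Ce^{Cd}/n',$$
which is negligible when $c_*$ is small. This proves (a).

Finally, take $k=1$. The vector $\Psi\hat T$ estimates $\hat P\nabla g(x)$ at the rate just proved. Moreover,
$$|(I-\hat P)\nabla g(x)|\le\|(I-\hat P)P_n\|_{\rm op}+|(I-P_n)\nabla g(x)|\longrightarrow0$$
for each fixed $g$. Thus $\Psi\hat T\to\nabla g(x)$ in probability, in the norm of $H$. ∎
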